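\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Asymptotically sharp constants in Hitczenko's decoupling inequality
and a sharp non-negative version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the best constant in Hitczenko's decoupling inequality
$\|\sum d_n\|_p\le c_p\|\sum e_n\|_p$ for tangent sequences converges to
$2+2\sqrt2$ as $p\to\infty$. For martingale differences, for conditionally
symmetric sequences and for non-negative sequences the limit is $4$. In the
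non-negative case we also find the best constant for every $0<p\le 2$. For
$p<1$ it is given by a moment of a generalized Dickman distribution.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 60E15, 60G42, 60G40

\section{Introduction}

This note concerns the best constant in the decoupling inequality for tangent
sequences. We determine its limit as $p\to\infty$ and, for non-negative
sequences, its exact value for $0<p\le2$. Our starting point is the method by
which Geiss and Scheutzow \cite{GS} found the best constants in Lenglart's
domination inequality.

Let $d_1,\dots,d_N$ be real random variables adapted to a filtration
$(\F_n)_{n=0}^N$ with $\F_0$ trivial, and let $\mu_n$ be the conditional law
of $d_n$ given $\F_{n-1}$. The \emph{decoupled tangent sequence}
$e_1,\dots,e_N$ is defined on an extension of the probability space: given
$\F_N$, the $e_n$ are independent with laws $\mu_n$. We write
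\[
X:=\sum_{n=1}^N d_n,\qquad Y:=\sum_{n=1}^N e_n .
\]
The following theorem is due to Hitczenko \cite{H94}; see also
\cite[Chapter 7]{dlPG}.

\begin{theorem}[Hitczenko's decoupling inequality]\label{th:H}
There is a constant $K<\infty$ such that $\|X\|_p\le K\|Y\|_p$ for all
$p\in[1,\infty)$ and all finite adapted sequences in $L^p$.
\end{theorem}

Decoupled tangent sequences were introduced by Kwapie\'n and Woyczy\'nski (see
\cite{KW}). They reduce moment estimates for dependent variables to estimates
for independent ones. The point of Theorem \ref{th:H} is that $K$ does not
depend on $p$. Without conditional independence, the best constant for
non-negative tangent sequences has order $p$ \cite{H90}. The theorem was
extended to many Orlicz and rearrangement invariant norms by Hitczenko and
Montgomery-Smith \cite{HMS}, and to Hilbert spaces by Cox and Veraar
\cite{CV}, who also discuss the behaviour of the best constants. For the
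Banach space theory see \cite{CV,CG}.

Few optimal values are known. For $p=2$ the best constant is $1$ for
martingale differences and $\sqrt2$ in general (see \cite{dlPYA}). For
randomly stopped sums of non-negative variables, the factor $2^{p-1}$ between
the $p$-th moments appears in \cite{H94b}. For Brownian stochastic integrals
the decoupled integral is conditionally Gaussian, so the best constant follows
from Davis' inequality \cite{Davis}. By \cite{CK} it tends to
$2\sqrt e\approx3.30$ as $p\to\infty$. To our knowledge, the corresponding
limit for general sequences has remained unknown, even for martingales and for
non-negative sequences. We show that it equals $4$ in these two cases and
$2+2\sqrt2\approx4.83$ in general (Theorem \ref{th:limit}).

The extremal process of \cite{GS} pays $e^{Z/p}$ at an exponential time $Z$.
The growth of the payment exactly offsets the probability that the clock is
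still running, so all scales contribute equally to the $p$-th moment. We show
that for $p<1$ this process is also extremal for decoupling, with a Poisson
sum in place of its compensator (Theorem \ref{th:pos}). For large $p$ we keep
the same balance between growth and survival, but make the payments while the
clock is running. For the matching upper bound we proceed as in the proof of
the monotone inequality in \cite{GS}, which follows Lenglart \cite{Lenglart}
and Pratelli \cite{Pratelli}: we stop just before a predictable process
crosses a level, sum over the levels and optimize a free parameter. The
additional ingredient is Proposition \ref{prop:bounded}, which shows that
asymptotically nothing is lost between two consecutive levels.

\section{Main results}

We write $\E_n$ and $\PP_n$ for conditioning on $\F_n$, and
$\|\xi\|_p:=(\E|\xi|^p)^{1/p}$ for all $p>0$. When the $e_n$ are involved, we
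denote conditioning on $\F_N$ by $\E'$ and $\PP'$.

Let $c_p$ be the least constant such that $\|X\|_p\le c_p\|Y\|_p$ for all
finite adapted sequences in $L^p$. Define $c_p^{\rm m}$, $c_p^{\rm s}$ and
$c_p^+$ in the same way for martingale differences, conditionally symmetric
sequences and non-negative sequences, respectively.

\begin{theorem}[Asymptotically sharp decoupling inequality]\label{th:limit}
We have
\[
\lim_{p\to\infty}c_p=2+2\sqrt2,\qquad
\lim_{p\to\infty}c_p^{\rm m}=\lim_{p\to\infty}c_p^{\rm s}
=\lim_{p\to\infty}c_p^{+}=4 .
\]
In particular, Theorem \ref{th:H} fails for every $K<2+2\sqrt2$.
\end{theorem}

The upper bounds rest on the following estimate.

\begin{proposition}[Decoupling under a uniform bound]\label{prop:bounded}
There are numbers $\theta_p\geq1$ with $\theta_p\to1$ as $p\to\infty$ such
that, for every finite adapted sequence in $L^p$,
\[
\E'|Y|^p\le1\ \text{ a.s.}\qquad\Longrightarrow\qquad\|X\|_p\le\theta_p .
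\]
\end{proposition}

For non-negative sequences and small $p$ we obtain exact values. Let $\Pi$ be
a Poisson process on $(0,\infty)$ with intensity $\dd s/s$, and set
\[
V_p:=\sum_{s\in\Pi,\ s>1}s^{-1/p}.
\]
This variable has the generalized Dickman distribution with parameter $p$:
\[
\E e^{-\lambda V_p}
=\exp\Big(-p\int_0^\lambda\frac{1-e^{-x}}{x}\,\dd x\Big),\qquad\lambda\geq 0.
\]

\begin{theorem}[Sharp non-negative decoupling inequality]\label{th:pos}
For every non-negative adapted sequence,
\begin{align}
\E X^p&\le\frac{1}{\E V_p^p}\,\E Y^p &&\text{if }0<p<1,\label{eq:small}\\
\E X^p&\le2^{p-1}\,\E Y^p &&\text{if }1\le p\le2.\label{eq:middle}
\end{align}
Both constants are sharp.
\end{theorem}

\begin{remark}
The variable $V_p$ has mean $p$ and the same law as $U^{1/p}(1+V_p)$, where
$U$ is an independent uniform variable on $(0,1)$. Hence the constant in
\eqref{eq:small} equals $2/\E(1+V_p)^p$. It lies between $2(1+p)^{-p}$ and
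$2$.
\end{remark}

\begin{remark}
Inequality \eqref{eq:middle} is a short consequence of the argument behind de
la Pe\~na's exponential inequality \cite{dlP}. It fails for every $p>2$. To
see this, let $\xi_1,\xi_2$ be independent Bernoulli variables with means
$R^{-p}$ and $2^{-p}$, and take $d_1=R\xi_1$ and $d_2=d_3=2R\xi_1\xi_2$. As
$R\to\infty$,
\[
\E X^p\to(5/2)^p+1-2^{-p},\qquad\E Y^p\to4-2^{1-p}.
\]
The ratio exceeds $2^{p-1}$ when $(5/2)^p-2\cdot2^p+2-2^{-p}>0$. By Descartes'
rule of signs, this exponential sum has no zeros other than $0,1,2$. It is
therefore positive for $p>2$.
\end{remark}

\begin{remark}
We do not determine the constants for a fixed $p>2$. Nor do we decide whether
$\sup_{p\ge1}c_p=2+2\sqrt2$.
\end{remark}

\section{Proof of Theorem \ref{th:limit}}

\begin{proof}[Proof of the lower bounds]
Let $(x,\beta)$ be either $(4,0)$ or $(2+2\sqrt2,1)$. In both cases
$x^2=4(x+\beta)$. Fix $\rho>1$ and $N$, and let $\xi_1,\dots,\xi_N$ be
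independent Bernoulli variables with mean $\rho^{-p}$. We start with the
deterministic step $d_0:=-\beta$ and continue with
\[
d_n:=(\rho^n-\rho^{n-1})\big(x\xi_n-\beta(1-\xi_n)\big)\,\xi_1\cdots\xi_{n-1},
\qquad1\le n\le N.
\]
The event $\xi_1=\dots=\xi_N=1$ has probability $\rho^{-Np}$, so
\[
\|X\|_p\ge x-(x+\beta)\rho^{-N}.
\]

Let $\tau$ be the first $n$ with $\xi_n=0$, and $\tau:=N$ if there is none.
With an independent copy $(\xi'_n)$ of $(\xi_n)$ we have
\[
Y=-\beta\rho^\tau+(x+\beta)\sum_{i\le\tau}(\rho^i-\rho^{i-1})\xi_i'.
\]
Fix $\tau=n$ and values of $\xi'_1,\dots,\xi_n'$, of which $k$ equal $1$, and
put $u:=\rho^{-k}$. This event has probability at most $(\rho^{1-n}u)^p$, and
on it
\[
-\beta\le\rho^{-n}Y\le x-(x+\beta)u .
\]
Since $\beta u\le1$ and $u(x-(x+\beta)u)\le x^2/(4(x+\beta))=1$, the event
contributes at most $\rho^p$ to $\E|Y|^p$. There are fewer than $2^{N+1}$ such
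events. Hence
\[
\liminf_{p\to\infty}\frac{\|X\|_p}{\|Y\|_p}\ge\frac{x-(x+\beta)\rho^{-N}}{\rho}.
\]
Letting $N\to\infty$ and then $\rho\downarrow1$ gives
$\liminf c_p\ge2+2\sqrt2$ and, with $\beta=0$, $\liminf c_p^+\ge4$.

Finally, take $\beta=0$ and multiply the $d_n$ by independent random signs.
The lower bound for $\|X\|_p$ changes by a factor $2^{-N/p}$, and the upper
bound for $\|Y\|_p$ remains valid. Thus
$\liminf c_p^{\rm m}\ge\liminf c_p^{\rm s}\ge4$.
\end{proof}

For the upper bounds, and again in Section \ref{sec:bounded}, we use a finite
model. By the standard representation of tangent sequences \cite{MS}, we may
assume that
\begin{equation}\label{eq:model}
d_n=\varphi_n(U_1,\dots,U_n),\qquad e_n=\varphi_n(U_1,\dots,U_{n-1},U_n'),
\end{equation}
where all $U_n,U_n'$ are independent and uniform on $[0,1]$, and
$\F_n=\sigma(U_1,\dots,U_n)$. Averaging the $\varphi_n$ over the cubes of a
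fine dyadic grid approximates $X$ and $Y$ in $L^p$. It preserves
non-negativity and the martingale property. By Jensen's inequality it also
preserves the bound $\E'|Y|^p\le1$. We may therefore assume that $U_n$ and
$U_n'$ are uniform on a finite set.

We also note that an $\F_N$-measurable variable $a$ can be appended to a
sequence as a further step $d_{N+1}=e_{N+1}=a$. So Proposition
\ref{prop:bounded} applies equally to the pair $a+X$, $a+Y$.

\begin{proof}[Proof of the upper bounds]
Let $p$ be large. Set $G:=(\E'|Y|^p)^{1/p}$, so that $\|G\|_p=\|Y\|_p$. On
$\{G=0\}$ we have $X=0$, and we ignore this event. We distinguish two cases by
a parameter $\beta$.

\emph{Case $\beta=0$: non-negative sequences or martingale differences.} Put
$A:=0$ and $G_n:=(\E'|e_1+\dots+e_n|^p)^{1/p}$.

\emph{Case $\beta=1$: general sequences.} Put $A:=\sum_n\E_{n-1}d_n$ and
subtract $\E_{n-1}d_n$ from $d_n$ and $e_n$. In the new notation, $(d_n)$ is a
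martingale difference sequence, $X=A+\sum d_n$ and $Y=A+\sum e_n$. Put
\[
G_n:=\min_{a\in\mathbb R}\big(\E'|a+e_1+\dots+e_n|^p\big)^{1/p}.
\]

In both cases, deleting some of the $e_n$ does not increase these conditional
norms, by positivity or by Jensen's inequality. Hence $(G_n)$ is predictable
and non-decreasing, with $G_0=0$ and $G_N\le G$. Moreover $d_n=0$ on
$\{G_n=0\}$.

\medskip
\emph{Step 1: Stopping at the levels of $(G_n)$.} Fix $\rho\ge2$ and
$\phi\in[0,1)$. For $j\in\mathbb Z$ define
\[
g_j:=\rho^{j+\phi},\qquad\sigma_j:=\max\{n\le N\mid G_n\le g_{j-1}\},
\]
and define $J$ by $g_{J-1}<G\le g_J$. By predictability, the $\sigma_j$ are
stopping times. The event $\{j\le J\}$ contains $\{\sigma_j<N\}$, so it
belongs to $\F_{\sigma_j}$.

We choose shifts $a_j$ as follows. Let $a_J:=A$. For $j<J$ and $\beta=1$, let
$a_j$ minimize the conditional $L^p$ norm of
$a+\sum_{\sigma_j<n\le\sigma_{j+1}}e_n$ over $a\in\mathbb R$. In all other
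cases let $a_j:=0$. Then
\begin{equation}\label{eq:window}
\E'\Big|a_j+\sum_{\sigma_j<n\le\sigma_{j+1}}e_n\Big|^p\le g_j^p
\qquad\text{for all }j,
\end{equation}
and Jensen's inequality gives $|a_j|\le\beta g_j$ for $j<J$. The variable
\[
W_j:=a_j+\sum_{\sigma_j<n\le\sigma_{j+1}}d_n
\]
is $\F_{\sigma_{j+1}}$-measurable. It vanishes for $j>J$ and for all
sufficiently negative $j$, and
\[
X=\sum_{j\le J}W_j-\sum_{j<J}a_j .
\]

Set $\theta:=p^{2/p}\theta_p$, so that $\theta\to1$. On each atom of
$\F_{\sigma_j}$ we apply Proposition \ref{prop:bounded} to the sequence
$d_n\one_{\{\sigma_j<n\le\sigma_{j+1}\}}$ with $a_j$ appended. By
\eqref{eq:window},
\begin{equation}\label{eq:Wj}
\E\big[|W_j|^p\mid\F_{\sigma_j}\big]\le p^{-2}(\theta g_j)^p .
\end{equation}
With $T_j:=(|W_j|-\theta g_j)^+$ and $T:=\sum_jT_j$, summation of the
geometric series gives
\begin{equation}\label{eq:path}
|X|\le T+\frac{\theta\rho+\beta}{\rho-1}\,g_J .
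\end{equation}

\emph{Step 2: The estimate for $T$.} Fix $j$ and put $t:=\sum_{i<j}T_i$ and
$s:=\max(t,\theta g_j)$. Both are $\F_{\sigma_j}$-measurable. By convexity,
$(1+ay)^p-1\le a((1+y)^p-1)$ for $a\in[0,1]$ and $y\ge0$. Taking
$a=\theta g_j/s$ and $y=T_j/(\theta g_j)$, we obtain
\[
(t+T_j)^p-t^p\le(s+T_j)^p-s^p
\le\one_{\{j\le J\}}\,s^{p-1}\,\theta g_j\,\Big|\frac{W_j}{\theta g_j}\Big|^p .
\]
We take expectations, use \eqref{eq:Wj} and sum over $j$. Since
$\sum_{j\le J}g_j\le2g_J$, this gives
\[
\E T^p\le2p^{-2}\,\E\max(T,\theta g_J)^p
\le2p^{-2}\big(\E T^p+(\theta\rho)^p\,\E G^p\big).
\]
Hence
\begin{equation}\label{eq:T}
\E T^p\le4p^{-2}(\theta\rho)^p\,\E G^p .
\end{equation}

\emph{Step 3: Choice of $\phi$ and $\rho$.} Let $m:=\lceil p\rceil$. We carry
out the construction for each $\phi\in\{0,\frac1m,\dots,\frac{m-1}m\}$ and
write $T^\phi$ for the resulting variable $T$. At every point of the
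probability space, one of these values of $\phi$ gives $g_J\le\rho^{1/m}G$. So
\eqref{eq:path} implies
\[
|X|\le\max_\phi T^\phi+\frac{\theta\rho+\beta}{\rho-1}\,\rho^{1/m}G .
\]
Since $4mp^{-2}\le1$, inequality \eqref{eq:T} gives
$\|\max_\phi T^\phi\|_p\le\theta\rho\|G\|_p$. Therefore the upper limit of the
best constants is at most
\[
\rho+\frac{\rho+\beta}{\rho-1}.
\]
For $\beta=0$ and $\rho=2$ this equals $4$. For $\beta=1$ and $\rho=1+\sqrt2$
it equals $2+2\sqrt2$. As $c_p^{\rm s}\le c_p^{\rm m}$, the proof is complete.
\end{proof}

\section{Proof of Proposition \ref{prop:bounded}}\label{sec:bounded}

\begin{remark}
Step 2 below is a change of measure, as in the lower bound of Cram\'er's
theorem. The likelihood ratio may have large jumps, and these prevent
concentration. We treat them by grouping the steps between two such jumps into
a block. A related grouping underlies the block-adaptive policies of Bhalgat,
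Goel and Khanna \cite{BGK}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
We work in the finite model \eqref{eq:model} and assume that $p$ is large.
After centering as above, $(d_n)$ is a martingale difference sequence,
$X=A+\sum d_n$ and $Y=A+\sum e_n$, with $A$ being $\F_N$-measurable. The
assumption $\E'|Y|^p\le1$ implies
\begin{equation}\label{eq:basic}
|A|\le1,\qquad\sum_n\E_{n-1}d_n^2\le1,\qquad\Big\|\sum_ne_n\Big\|_p\le2 .
\end{equation}

\emph{Step 1: Large values.} We show that
\begin{equation}\label{eq:large}
\E\big[|X|^p\one_{\{|X|>p^9\}}\big]\le20 .
\end{equation}
The function $f(x)=|x|^p$ has a convex second derivative. Hence
$x\mapsto\E'f(x+e_n)-f(x)$ is convex. Adding the $e_n$ one at a time and using
Jensen's inequality, we get
\[
\sum_n\E'\big[f(A+e_n)-f(A)-f'(A)e_n\big]\le\E'f(Y)-f(A)\le1 .
\]
The bracket is non-negative. If $|e_n|>b:=p^2$, it is at least
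$(|e_n|-1)^p-1-p|e_n|\ge|e_n|^p/2$. Thus
\[
\sum_n\E_{n-1}\big[|d_n|^p\one_{\{|d_n|>b\}}\big]\le2,\qquad
\sum_n\PP_{n-1}[|d_n|>b]\le2b^{-p}.
\]
Let $B_n:=\sum_{i\le n}|d_i|\one_{\{|d_i|>b\}}$. For $x,y\ge0$ we have
\begin{equation}\label{eq:split}
x+y\le\max\big((1+1/p)\,x,\ (p+1)\,y\big).
\end{equation}
Consequently
\[
B_n^p-B_{n-1}^p\le\big(e|d_n|^p+(p+1)^pB_{n-1}^p\big)\one_{\{|d_n|>b\}} .
\]
Summing gives $\E B_N^p\le2e+2((p+1)/b)^p\,\E B_N^p$, and so $\E B_N^p\le6$.

Now let $R:=A+\sum_nd_n\one_{\{|d_n|\le b\}}$. By \eqref{eq:basic}, $R$
differs by at most $2$ from the terminal value of a martingale with increments
bounded by $2b$ and predictable quadratic variation at most $1$. The
inequality $e^x\le1+x+x^2$ for $|x|\le1$ then gives $\E e^{|R|/(2b)}\le3$, and
hence $\|R\|_{2p}\le4p^3$. As $|X|\le B_N+|R|$, inequality \eqref{eq:split}
yields
\[
\E\big[|X|^p\one_{\{|X|>p^9\}}\big]
\le e\,\E B_N^p+p^{-9p}\,\E\big((p+1)|R|\big)^{2p}\le20 .
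\]

\emph{Step 2: Moderate values.} Fix $\varepsilon\in(0,1/3)$ and let
$1\le t\le p^9$. All $o$- and $O$-terms below refer to $p\to\infty$ with
$\varepsilon$ fixed. They are uniform in $t$ and in the sequence. We show that
\begin{equation}\label{eq:moderate}
\PP[|X|>t]\le t^{-p}\Big(\frac{e^{3\varepsilon}}{1-3\varepsilon}\Big)^pe^{o(p)} .
\end{equation}

Let $(r_n)$ be independent random signs. Theorem \ref{th:H}, symmetrization
and \eqref{eq:basic} give
\[
\Big\|\Big(\sum d_n^2\Big)^{1/2}\Big\|_p\le\Big\|\sum r_nd_n\Big\|_p
\le K\Big\|\sum r_ne_n\Big\|_p\le4K=:C .
\]
So $\PP[\sum d_n^2>C^2t^2]\le t^{-p}$. Since $X$ may be replaced by $-X$, it
suffices to bound the probability of
\[
F:=\Big\{X>t,\ \sum d_n^2\le C^2t^2\Big\}.
\]
We may assume $\PP[F]\ge t^{-p}$. Then $H:=-\log\PP[F]\le9p\log p$.

\medskip
\emph{The conditioned measure.} Let $\Q:=\PP[\,\cdot\mid F]$, and let $\nu_n$
be the conditional law of $U_n$ given $\F_{n-1}$ under $\Q$. Write
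$e^{\ell_n}$ for the density of $\nu_n$ with respect to the uniform law, and
put $x_n:=d_n/t$. We regard $x_n$ and $\ell_n$ as $\F_{n-1}$-measurable
functions of the outcome of step $n$. Evaluated at the outcomes $U_n$, they
satisfy $\Q$-a.s.
\[
\sum_n\ell_n=H,\qquad A/t+\sum_nx_n>1,\qquad\sum_nx_n^2\le C^2 .
\]
We have $\int e^{-\ell_n}\dd\nu_n\le1$ and $y^2\le(2+y^+)(y-1+e^{-y})$ for all
real $y$. Therefore
\begin{equation}\label{eq:entropy}
\E_\Q\sum_n\frac{\ell_n^2}{2+\ell_n^+}\le\E_\Q\sum_n\ell_n=H .
\end{equation}

Call step $n$ \emph{heavy} if $\nu_n[\ell_n>\sqrt p\,]>1/2$, and \emph{light}
otherwise. This is an $\F_{n-1}$-measurable property. An outcome of step $n$
is \emph{ordinary} if the step is light and $\ell_n\le\sqrt p$. Otherwise it
is \emph{special}. Let $s_n$ be the $\nu_n$-probability of a special outcome.
Then $s_n\le1/2$ at light steps, and $s_n\le2\nu_n[\ell_n>\sqrt p\,]$ at all
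steps. Let $\tau_1<\dots<\tau_k$ be the steps at which $U_n$ is special, with
$\tau_0:=0$ and $\tau_j:=\infty$ for $j>k$. Every heavy step is one of the
$\tau_j$. By \eqref{eq:entropy},
\begin{equation}\label{eq:count}
\E_\Q k=\E_\Q\sum_ns_n=O(\sqrt p\log p).
\end{equation}

Put $Z_n:=(x_n,\ell_n/p)\in\mathbb R^2$. At a light step, let $m_n$ be the
$\nu_n$-mean of $Z_n$ conditionally on an ordinary outcome, and let
$v_n^x,v_n^\ell$ be the corresponding conditional second moments of the two
coordinates. At a heavy step, set these quantities to $0$. We decompose
\[
Z_n=m_n+O_n+S_n,\qquad O_n:=(Z_n-m_n)\one_{\rm ordinary},\qquad
S_n:=(Z_n-m_n)\one_{\rm special}.
\]
The $O_n=(O_n^x,O_n^\ell)$ are martingale differences under $\Q$. Using
\eqref{eq:entropy} for the second coordinate, we obtain
\begin{equation}\label{eq:var}
\begin{aligned}
\E_\Q\Big(\sum_nO_n^x\Big)^2&\le\E_\Q\sum_nv_n^x\le2C^2,\\
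\E_\Q\Big(\sum_nO_n^\ell\Big)^2&\le\E_\Q\sum_nv_n^\ell=O(p^{-1/2}\log p).
\end{aligned}
\end{equation}

Cover $[-2p,2p]^2$ by at most $25p^4$ disjoint square cells of side $1/p$. For
a cell $D$, let $\pi_n(D)$ be the $\nu_n$-probability of a special outcome
with $S_n\in D$. For $j\le k$, define the block $I_j:=\{\tau_j\}$ if $\tau_j$
is heavy, and $I_j:=\{\tau_{j-1}+1,\dots,\tau_j\}$ if $\tau_j$ is light.

\medskip
\emph{Choice of a path.} Let $\delta:=\varepsilon^2/(\varepsilon^2+2C^2)$. We
claim that there is $\omega\in F$ with the following properties:
\begin{enumerate}
\item[(a)] $\sum_nO_n^x\le\varepsilon$ and $\sum_nv_n^x\le4C^2/\delta$;
\item[(b)] $|\sum_nO_n^\ell|\le\varepsilon$ and $\sum_nv_n^\ell\le p^{-1/4}$;
\item[(c)] $k\le p^{2/3}$ and $\sum_ns_n\le p^{2/3}$;
\item[(d)] each $S_{\tau_j}$ lies in a cell $D_j$, and
$\sum_{n\in I_j}\pi_n(D_j)\ge p^{-6}$.
\end{enumerate}
By \eqref{eq:var} and the inequalities of Cantelli and Markov, (a) has
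$\Q$-probability at least $\delta/2$. By \eqref{eq:var} and \eqref{eq:count},
(b) and (c) have $\Q$-probability $1-o(1)$.

For (d), note that $|x_n|\le C$, and that $\max_n|\ell_n|\le p^2$ with
$\Q$-probability $1-o(1)$ by \eqref{eq:entropy}. Together with (b), this
places all $S_{\tau_j}$ in $[-2p,2p]^2$. Now fix $j$ and a cell $D$. The
probability that $\tau_j$ is a light step, $S_{\tau_j}\in D$ and
$\sum_{n\in I_j}\pi_n(D)<p^{-6}$ is at most
\[
\E_\Q\sum_n\one_{\{\tau_{j-1}<n\le\tau_j\}}\,
\one_{\{\sum_{\tau_{j-1}<i\le n}\pi_i(D)<p^{-6}\}}\,\pi_n(D)\le p^{-6},
\]
because both indicators are $\F_{n-1}$-measurable. The corresponding
probability for a heavy $\tau_j$ is at most
\[
\E_\Q\sum_n\one_{\{\tau_{j-1}<n\le\tau_j,\ n\text{ heavy}\}}\,
\one_{\{\pi_n(D)<p^{-6}\}}\,\pi_n(D)\le p^{-6},
\]
because the sum has at most one non-zero term. Summing over $j\le p^{2/3}$ and
over all cells gives $o(1)$. This proves the claim.

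\medskip
\emph{The decoupled sequence along this path.} Fix $\omega$ as above, and draw
$U_1',\dots,U_N'$ from the product measure $\nu:=\bigotimes_n\nu_n(\omega)$.
Primes will denote evaluation at these outcomes. Let $\Gamma$ be the event
that each block $I_j$ contains exactly one special outcome, that its value
$S'_n$ lies in $D_j$, and that all other outcomes are ordinary. The blocks are
disjoint, and $1-s\ge4^{-s}$ for $s\in[0,1/2]$. So (c) and (d) give
\[
\nu[\Gamma]\ge\prod_{n\text{ light}}(1-s_n)\,
\prod_{j\le k}\ \sum_{n\in I_j}\pi_n(D_j)
\ge(4p^6)^{-p^{2/3}}=e^{-o(p)} .
\]
Condition on the positions and values of the special outcomes. Then the $O_n'$
are independent and centered, with variances at most $v_n^x$ and $v_n^\ell$.
By (a), (b) and the inequalities of Cantelli and Chebyshev, the event
\[
\sum_nO_n'^{\,x}\ge-\varepsilon,\qquad\Big|\sum_nO_n'^{\,\ell}\Big|\le\varepsilon
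\]
has conditional probability at least
$\varepsilon^2/(\varepsilon^2+4C^2/\delta)-o(1)$. Its intersection $\Gamma'$
with $\Gamma$ therefore satisfies $\nu[\Gamma']\ge e^{-o(p)}$.

On $\Gamma'$, each coordinate of $\sum S_n'-\sum S_n$ has modulus at most
$k/p\le\varepsilon$. The terms $m_n$ are the same for $Z_n$ and $Z_n'$. Hence,
on $\Gamma'$,
\[
\frac Yt=\frac At+\sum_nx_n'\ge1-3\varepsilon,\qquad
\sum_n\ell_n'\le H+3\varepsilon p .
\]
The density of $\nu$ with respect to $\PP'$ is $\exp(\sum_n\ell_n')$. It
follows that, at $\omega$,
\[
1\ge\E'|Y|^p\ge(1-3\varepsilon)^pt^p\,\PP'[\Gamma']
\ge(1-3\varepsilon)^pt^p\,e^{-H-3\varepsilon p-o(p)} .
\]
Since $\PP[F]=e^{-H}$, this proves \eqref{eq:moderate}.

\medskip
\emph{Step 3: Conclusion.} By \eqref{eq:large} and \eqref{eq:moderate},
\[
\E|X|^p\le21+\int_1^{p^9}pt^{p-1}\,\PP[|X|>t]\,\dd t
\le\Big(\frac{e^{3\varepsilon}}{1-3\varepsilon}\Big)^pe^{o(p)} .
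\]
Take $p$-th roots, let $p\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{th:pos}}

\begin{proof}[Proof for $0<p<1$]
We begin with sharpness, for which we discretize the process of \cite{GS}. Let
$Z$ be exponentially distributed with mean $1$. Fix $\delta>0$ and
$T=N\delta$, and set
\[
d_n:=e^{n\delta/p}\,\one_{\{(n-1)\delta<Z\le n\delta\}},\qquad1\le n\le N,
\]
with the natural filtration. Then $\E X^p\ge\int_0^Te^te^{-t}\,\dd t=T$.

Let $\Pi_0$ be a Poisson process of rate $1$ on $\mathbb R$, independent of
$Z$. A decoupled tangent sequence is given by
\[
e_n:=e^{n\delta/p}\,\one_{\{Z>(n-1)\delta\}}\,
\one_{\{\Pi_0\cap((n-1)\delta,n\delta]\ne\emptyset\}} .
\]
Thus $Y\le e^{\delta/p}\sum_{t\in\Pi_0,\ t\le(Z\wedge T)+\delta}e^{t/p}$. For
fixed $y$, the sum $\sum_{t\in\Pi_0,\,t\le y}e^{t/p}$ has the law of
$e^{y/p}V_p$. Since $\E e^{Z\wedge T}=T+1$, we get
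\[
\E Y^p\le e^{2\delta}(T+1)\,\E V_p^p .
\]
Letting $T\to\infty$ and $\delta\to0$ shows that the constant in
\eqref{eq:small} cannot be improved.

\medskip
To prove \eqref{eq:small}, let $a:(0,1)\to[0,\infty)$ be the decreasing
rearrangement of $X$, and put
\[
Y_u:=\sum_{s\in\Pi\cap(u,1)}a(s),\qquad0<u<1 .
\]
We first show that, for all $\lambda>0$,
\begin{equation}\label{eq:laplace}
\E e^{-\lambda Y}\le\int_0^1\E e^{-\lambda Y_u}\,\dd u .
\end{equation}
Let $\eta_n:=\exp(-\lambda\sum_{i\le n}d_i)$,
$b_n:=\E_{n-1}[\eta_{n-1}-\eta_n]$ and $B:=\sum_nb_n$. As $\eta_{n-1}\le1$, we
have $\E_{n-1}e^{-\lambda d_n}\le1-b_n\le e^{-b_n}$. Hence
\[
\E e^{-\lambda Y}=\E\prod_n\E_{n-1}e^{-\lambda d_n}\le\E e^{-B}.
\]

The variable $B$ is the terminal value of the compensator of $(1-\eta_n)$. We
estimate it by the classical duality with Doob's inequality (cf.\
\cite{Garsia}). The decreasing rearrangement of $1-\eta_N$ is
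$f:=1-e^{-\lambda a}$. Put $\bar B(u):=\int_u^1f(s)\,\dd s/s$. Let $\Gamma$ be
an event of probability $v$. By Doob's weak-type inequality, the decreasing
rearrangement of $\max_n\PP_n[\Gamma]$ is at most $\min(1,v/s)$. Therefore
\begin{align*}
\E[B\one_\Gamma]&=\E\sum_n(\eta_{n-1}-\eta_n)\PP_{n-1}[\Gamma]
\le\E\Big[(1-\eta_N)\max_n\PP_n[\Gamma]\Big]\\
&\le\int_0^1f(s)\min(1,v/s)\,\dd s=\int_0^v\bar B(u)\,\dd u .
\end{align*}
Taking $\Gamma=\{B>y\}$ gives $\E(B-y)^+\le\int_0^1(\bar B(u)-y)^+\dd u$ for
all $y$. Moreover, $\E B=\int_0^1f=\int_0^1\bar B$. So $B$ is dominated by
$\bar B$ in the convex order, and $\E e^{-B}\le\int_0^1e^{-\bar B(u)}\dd u$.
Since $\E e^{-\lambda Y_u}=e^{-\bar B(u)}$, this proves \eqref{eq:laplace}.

The function $x^p$ is a positive multiple of
$\int_0^\infty(1-e^{-\lambda x})\lambda^{-p-1}\dd\lambda$. Hence
\eqref{eq:laplace} implies
\begin{equation}\label{eq:compare}
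\E Y^p\ge\int_0^1\E Y_u^p\,\dd u .
\end{equation}
Let $\Sigma_u:=\sum_{s\in\Pi,\,s>u}s^{-1/p}$, which has the law of
$u^{-1/p}V_p$. By H\"older's inequality,
\[
Y_u^p\ge\sum_{s\in\Pi\cap(u,1)}a(s)^p\Big(\frac{s^{-1/p}}{\Sigma_u}\Big)^{1-p}.
\]
We use the Mecke formula \cite{LP}, which states that
$\E\sum_{s\in\Pi}\Phi(s,\Pi)=\int\E\Phi(s,\Pi\cup\{s\})\,\dd s/s$ for
measurable $\Phi\ge0$. With
$\kappa(r):=\E\big(r^{1/p}/(r^{1/p}+V_p)\big)^{1-p}$ it gives
\[
\int_0^1\E Y_u^p\,\dd u\ge\int_0^1\!\int_u^1a(s)^p\,\kappa(u/s)\,\frac{\dd s}s\,\dd u
=\E X^p\int_0^1\kappa(r)\,\dd r .
\]
The same formula shows that
\[
\E V_p^p=\E\sum_{s\in\Pi,\,s>1}s^{-1/p}V_p^{p-1}
=\int_1^\infty s^{-1/p}\,\E(s^{-1/p}+V_p)^{p-1}\,\frac{\dd s}s
=\int_0^1\kappa(r)\,\dd r .
\]
Together with \eqref{eq:compare}, this proves \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof for $1\le p\le2$]
For sharpness, take $d_1=d_2=\one_\Gamma$ with $\PP[\Gamma]=\varepsilon$. Then
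$\E X^p=2^p\varepsilon$ and $\E Y^p=2\varepsilon+O(\varepsilon^2)$ as
$\varepsilon\to0$.

To prove \eqref{eq:middle}, we may assume $\E Y^p<\infty$. Then
$\E X=\E Y<\infty$, which settles $p=1$. For $\lambda>0$ let
\[
M:=\prod_n\E_{n-1}e^{-\lambda d_n}=\E'e^{-\lambda Y}.
\]
As in \cite{dlP}, successive conditioning gives $\E[e^{-\lambda X}/M]=1$. From
$2e^{-\lambda X/2}\le e^{-\lambda X}/M+M$ we obtain
$2\,\E e^{-\lambda X/2}\le1+\E e^{-\lambda Y}$. With
$\psi(x):=e^{-x}-1+x$, this reads
\[
2\,\E\psi(\lambda X/2)\le\E\psi(\lambda Y).
\]
For $1<p<2$, integration against $\lambda^{-p-1}\dd\lambda$ gives
$2^{1-p}\,\E X^p\le\E Y^p$. The case $p=2$ follows by letting $p\uparrow2$.
\end{proof}

\end{document}
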